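\documentclass[a4paper,11pt]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cO{\mathcal{O}}
\newcommand\Ot{\widetilde{O}}
\newcommand\mom[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Integrating Products of Powers:\\
Counting Linear Extensions in Time\\ Single-Exponential in the Modular Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Counting the linear extensions of a poset is a basic $\#\mathsf{P}$-complete
problem. Habib and M\"ohring showed in 1987 that it can be solved in polynomial
time for posets of bounded modular width, but the degree of their polynomial
grows with the width.

We show that the problem is fixed-parameter tractable. The linear extensions of
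an $n$-element poset of modular width $k$ can be counted deterministically in
time $2^{O(k)}n^2(\log n)^{O(1)}$. The proof rests on two results. One is an
algorithm which integrates a product of powers of affine forms in time
quasi-linear in the exponents, with no genericity assumption. The other writes
the order polytope of any $\nu$-element poset as a signed sum of $2^{O(\nu)}$
simplices.
\end{abstract}

\section{Introduction}

A linear extension of a finite poset $P$ is a total order on its elements which
is compatible with $P$. Computing the number $e(P)$ of linear extensions is
$\#\mathsf{P}$-complete~\cite{BW}. One of the oldest tractable cases comes from
substitution. Let $Q$ be a poset on $\{1,\dots,q\}$, and let $P_1,\dots,P_q$ be
nonempty posets. The poset $Q[P_1,\dots,P_q]$ is the disjoint union of the
$P_j$, in which all of $P_i$ is placed below all of $P_j$ whenever $i<j$ in
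$Q$. The \emph{modular width} of $P$, also called its decomposition diameter, is
the least $k\ge2$ such that $P$ can be built from single elements by
substitutions into posets with at most $k$ elements. For instance, $k=2$ gives
the series-parallel posets.

Habib and M\"ohring~\cite{HM} proved that $e(P)$ is computable in polynomial
time for each fixed $k$. The difficulty is concentrated in the posets
\begin{equation}\label{eq:chains}
Q[C_{n_1},\dots,C_{n_q}],\qquad q\le k,
\end{equation}
where $C_h$ is the chain with $h$ elements. Dynamic programming on such a poset
visits up to $\prod_j(n_j+1)$ order ideals, which is about $(n/k)^k$ for $n$
elements in all. To our knowledge, it has remained open whether the exponent of
$n$ can be made independent of $k$. We prove that it can, and that $e(P)$ is
computable in time $2^{O(k)}n^2(\log n)^{O(1)}$. In particular the problem is
in polynomial time up to $k=O(\log n)$.

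This bound is derived from an algorithm for integrals of the form
\begin{equation}\label{eq:integral}
\int_{\RR_{\ge0}^m}\ \prod_{j=1}^r f_j(x)^{N_j}\,\exp(-x_1-\dots-x_m)\,dx,
\end{equation}
where the $f_j$ are arbitrary affine forms with rational coefficients. Its
running time is polynomial in $\binom{m+r}{r}$ and quasi-linear in
$N=\sum_jN_j$. For fixed $m$ and $r$ this is optimal up to logarithmic factors,
since the answer may have about $N\log N$ bits. The same algorithm computes the
normalizing constant of a closed product-form queueing network.

Our third result is geometric. The order polytope of a poset with $\nu$ elements
has a standard triangulation with up to $\nu!$ simplices. We show that if
simplices may be subtracted as well as added, then $2^{O(\nu)}$ of them always
suffice. This is what brings the dependence on $k$ down from $k^{O(k)}$ to
$2^{O(k)}$.

\subsection{Relation to Earlier Work}

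The survey~\cite{CP} lists the known tractable classes of posets. Eiben, Ganian,
Kangas and Ordyniak~\cite{EGKO} showed that counting linear extensions is
fixed-parameter tractable in the treewidth of the incomparability graph, and
intractable in the treewidth of the cover graph. The first parameter is already
unbounded for two disjoint chains, so their algorithm does not cover our case.
Egas Santander, Santoro and Smith~\cite{ESS} recently gave closed formulas for
modular partitions of certain shapes, and they refer to~\cite{HM} for general
posets of bounded modular width.

For arbitrary posets, the classical bound $2^nn^{O(1)}$ was improved to
$O^*(1.791^n)$ by Oka~\cite{Oka} and to $2^{o(n)}$ by Tandon~\cite{Tandon}.
These bounds are measured in $n$, and they are superpolynomial. Tandon also
replaces a dense set of comparisons by unary bounds and a short list depending
on the order, so his work is the closest to our Section~\ref{sec:sparse}. We do
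not use his results.

Baldoni, Berline, De Loera, K\"oppe and Vergne~\cite{BBDKV} integrate a product
of powers of $r$ linear forms over a simplex in polynomial time for fixed $r$.
They expand a power series up to degree $N$, so their exponent grows with $r$.
The same integrals occur in queueing theory~\cite{MM,CasaleNote}, where Casale's
Method of Moments~\cite{CasaleMoM,CasaleMulti} is the algorithm closest to ours.
It solves one linear system for each increase of an exponent. For fixed $m$ and
$r$ its cost grows as $N^2\log N$, provided that these systems are nonsingular.
Recurrences of this kind are known as contiguity relations in the theory of
hypergeometric integrals~\cite{AK}. Goto and Matsumoto~\cite{GM} make them
explicit and algorithmic for hyperplanes in general position. The forms which
come from posets are far from general position, and the point of our recurrence
is that it is never singular.

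\subsection{Our approach}

The model for our integration algorithm is Euler's evaluation of
$\int_0^\infty x^a\exp(-x)\,dx$. The derivative of $x^a\exp(-x)$ has integral
zero when $a\ge1$, and this expresses the integral with exponent $a$ through the
one with exponent $a-1$.

The derivative of a product of powers is again a short combination of products
of the same forms, however large the exponents are. We can therefore imitate
Euler's argument with a vector of at most $\binom{m+r}{r}$ integrals in place of
a single one. We differentiate along the lines cut out by the linear parts of
our forms. A difficulty appears when $x_1+\dots+x_m$ is constant along such a
line, because the term that we want to solve for then disappears. For these
lines we integrate by parts one degree higher. The resulting recurrence is
implicit, but a sum of squares shows that it can always be solved. The quadratic
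form involved is a version of the contravariant form of Schechtman and
Varchenko~\cite{SV}, whose positivity for positive weights is used
in~\cite{Var11} for other purposes.

To count the linear extensions of~\eqref{eq:chains}, we write their number as a
volume and integrate out the interior of each chain. What is left is a product
of powers, to be integrated over an order polytope of dimension at most $2k$.
This polytope may have about $k^2$ facets. We cut it into pieces with much
sparser descriptions, by a local version of the fingerprint method of Kleitman
and Winston~\cite{KW}. The decomposition of Lawrence and
Varchenko~\cite{Law,Var87} then turns each piece into few simplices.

\paragraph{Organization of the paper.}
Section~\ref{sec:int} gives the algorithm for~\eqref{eq:integral}, see
Theorem~\ref{thm:int}. Section~\ref{sec:le} reduces the counting of linear
extensions to such integrals, which already proves fixed-parameter
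tractability. In Section~\ref{sec:dec} we decompose order polytopes and obtain
the single-exponential bound, see Theorems~\ref{thm:dec} and~\ref{thm:main}.
Section~\ref{sec:queue} treats queueing networks. Running times count bit
operations, $\Ot(X)$ stands for $X(\log 2X)^{O(1)}$, and logarithms are in base
$2$.

\section{Integrating a product of powers}\label{sec:int}

\subsection{Definitions}

Fix $m,r\ge1$ and let $s(x)=x_1+\dots+x_m$. For a polynomial $g$ we write
\[\mom{g}=\int_{\RR_{\ge0}^m}g(x)\exp(-s(x))\,dx,\]
so that $\mom{x^\gamma}=\gamma_1!\cdots\gamma_m!$. We put the coordinates and
the given affine forms in one list:
\[(\ell_1,\dots,\ell_{m+r})=(x_1,\dots,x_m,f_1,\dots,f_r).\]
Repetitions are allowed. The linear part of $\ell_i$ is denoted by $\bar\ell_i$.

\begin{definition}
A set $I\subseteq\{1,\dots,m+r\}$ is \emph{independent} if the $\bar\ell_i$,
$i\in I$, are linearly independent. Let $\cB$ and $\cA$ be the families of
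independent sets of size $m$ and $m-1$ respectively.
\begin{itemize}
\item For $B\in\cB$, let $z_B$ be the common zero of the $\ell_b$, $b\in B$, and
let $\delta_B>0$ be the absolute value of the determinant of their linear parts.
\item For $A=\{i_1<\dots<i_{m-1}\}\in\cA$, let $v_A$ be the vector such that
$\lambda(v_A)=\det(\bar\ell_{i_1},\dots,\bar\ell_{i_{m-1}},\lambda)$ for every
linear form $\lambda$. We put $c_{A,i}=\bar\ell_i(v_A)$.
\item We call $A\in\cA$ \emph{degenerate} if $s(v_A)=0$.
\end{itemize}
\end{definition}
Observe that $c_{A,i}\ne0$ exactly when $A\cup\{i\}\in\cB$, and that
$|c_{A,i}|=\delta_{A\cup\{i\}}$ in this case. We abbreviate $A\cup\{i\}$ to
$A+i$, and $B\setminus\{b\}$ to $B-b$.

\begin{definition}
Let $a$ be a vector of $m+r$ positive integers. For an independent set $I$, put
\[\Phi_I=\prod_{i\in I}\ell_i^{a_i-1}\prod_{i\notin I}\ell_i^{a_i}.\]
Define the vector $u(a)\in\RR^\cB$ and the linear map
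$\partial_a:\RR^\cB\to\RR^\cA$ by
\[u(a)_B=\mom{\Phi_B},\qquad
(\partial_ay)_A=\sum_{i:\,c_{A,i}\ne0}a_i\,c_{A,i}\,y_{A+i}.\]
\end{definition}
The integral~\eqref{eq:integral} is the entry of $u(1,\dots,1,N_1,\dots,N_r)$
indexed by $B=\{1,\dots,m\}$.

\subsection{A recurrence which is never singular}

Our goal here is to raise one exponent by $1$. We start from an integration by
parts.

\begin{lemma}\label{lem:ibp}
Let $A\in\cA$, let $g$ be a polynomial, and let $g'$ be its derivative in the
direction $v_A$. Then
\[\sum_{i:\,c_{A,i}\ne0}a_i\,c_{A,i}\mom{g\,\Phi_{A+i}}+\mom{g'\,\Phi_A}
=s(v_A)\mom{g\,\Phi_A}.\]
\end{lemma}

\begin{proof}
Let $G=g\,\Phi_A\exp(-s)$, and let $i\le m$ be an index with $(v_A)_i\ne0$.
Then $c_{A,i}=(v_A)_i\ne0$, so $i\notin A$ and $x_i$ divides $\Phi_A$. Thus $G$
vanishes on the facet $x_i=0$, and $\partial G/\partial x_i$ has integral zero
over the orthant. It follows that the derivative of $G$ in the direction $v_A$
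has integral zero.

In this direction the derivative of $\ell_i$ is $c_{A,i}$, which vanishes for
$i\in A$. Hence the derivative of $\Phi_A$ is
$\sum_{i:\,c_{A,i}\neq0}a_ic_{A,i}\Phi_{A+i}$. The derivative of $\exp(-s)$ is
$-s(v_A)\exp(-s)$, and the product rule gives the identity.
\qed\end{proof}

For $1\le j\le m+r$ we define two linear maps $L_a$ and $M_{a,j}$ on $\RR^\cB$:
\begin{align*}
(L_ay)_B&=y_B+\sum_{\substack{b\in B\\B-b\text{ degenerate}}}
\frac{(\partial_ay)_{B-b}}{c_{B-b,b}},\\
(M_{a,j}y)_B&=\ell_j(z_B)\,y_B+\sum_{\substack{b\in B\\B-b\text{ not degenerate}}}
\frac{c_{B-b,j}}{s(v_{B-b})}\cdot\frac{(\partial_ay)_{B-b}}{c_{B-b,b}}.
\end{align*}

\begin{lemma}\label{lem:step}
Let $a'$ be obtained from $a$ by adding $1$ to $a_j$. Then
$L_a\,u(a')=M_{a,j}\,u(a)$.
\end{lemma}

\begin{proof}
All the $\Phi_I$ below are taken with the exponents $a$, so that
$u(a')_B=\mom{\ell_j\Phi_B}$. Let $B\in\cB$. The affine form
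$\ell_j-\ell_j(z_B)$ vanishes at $z_B$, so it is a linear combination of the
$\ell_b$, $b\in B$. Evaluating linear parts at $v_{B-b}$ gives the coefficients:
\[\ell_j=\ell_j(z_B)+\sum_{b\in B}\frac{c_{B-b,j}}{c_{B-b,b}}\,\ell_b.\]
We multiply by $\Phi_B$ and integrate. Since $\ell_b\Phi_B=\Phi_{B-b}$, we get
\begin{equation}\label{eq:raise}
u(a')_B=\ell_j(z_B)\,u(a)_B
+\sum_{b\in B}\frac{c_{B-b,j}\mom{\Phi_{B-b}}}{c_{B-b,b}}.
\end{equation}
If $A$ is not degenerate, Lemma~\ref{lem:ibp} with $g=1$ gives
\[\mom{\Phi_A}=(\partial_au(a))_A/s(v_A).\]
If $A$ is degenerate, Lemma~\ref{lem:ibp} with $g=\ell_j$ gives
\[c_{A,j}\mom{\Phi_A}=-(\partial_au(a'))_A.\]
Substituting these two expressions in~\eqref{eq:raise} proves the lemma.
\qed\end{proof}

\begin{lemma}\label{lem:inv}
The map $L_a$ is invertible for every vector $a$ of positive integers.
\end{lemma}

\begin{proof}
Write $a^I=\prod_{i\in I}a_i$, and consider the positive weights
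$\omega_B=\delta_B^2\,a^B$. If $c_{A,b}\ne0$, then
$\omega_{A+b}/c_{A,b}=a^A\,a_b\,c_{A,b}$. We group the pairs $(B,b)$ according
to $A=B-b$, and find that for every $y\in\RR^\cB$,
\begin{align*}
\sum_B\omega_B\,y_B\,(L_ay)_B
&=\sum_B\omega_By_B^2+\sum_{A\text{ degenerate}}(\partial_ay)_A
\sum_{b:\,c_{A,b}\ne0}\frac{\omega_{A+b}}{c_{A,b}}\,y_{A+b}\\
&=\sum_B\omega_By_B^2+\sum_{A\text{ degenerate}}a^A\,(\partial_ay)_A^2.
\end{align*}
This is positive when $y\ne0$, so $L_a$ is injective.
\qed\end{proof}

\subsection{Cost of the algorithm}

It remains to run the recurrence efficiently. We use the standard technique of
binary splitting~\cite{CC}.

\begin{theorem}\label{thm:int}
Let $f_1,\dots,f_r$ be affine forms in $m$ variables, whose coefficients are
fractions of $\tau$-bit integers. Let $N_1,\dots,N_r$ be positive integers with
sum $N$. Then $\langle\prod_jf_j^{N_j}\rangle$ can be computed exactly in time
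$\binom{m+r}{r}^{O(1)}\,\Ot(N\tau)$.
\end{theorem}

\begin{proof}
Put $\beta=\binom{m+r}{r}$, so that $m+r\le\beta$, $|\cB|\le\beta$ and
$|\cA|\le m\beta$. Clearing denominators in each form multiplies $\tau$ by
$O(m)$, so we may assume that the coefficients are integers.

For $a=(1,\dots,1)$, each $\Phi_B$ is a product of $r$ affine forms. It has at
most $\beta$ monomials, as do the partial products. We expand it and obtain
$u(1,\dots,1)$ in time $\beta^{O(1)}\Ot(\tau)$.

We reach $(1,\dots,1,N_1,\dots,N_r)$ by $N-r$ steps, each of which raises one
exponent. By Lemmas~\ref{lem:step} and~\ref{lem:inv}, a step multiplies $u(a)$
by the matrix $L_a^{-1}M_{a,j}$. The entries of $L_a$ and $M_{a,j}$ are
rationals of bit size at most $\sigma$, where
$\sigma=\beta^{O(1)}(\tau+\log N)$. We clear denominators and apply Cramer's
rule with a division-free determinant algorithm~\cite{Berk}. This expresses
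$L_a^{-1}M_{a,j}$ as an integer matrix divided by a nonzero integer, all of bit
size $\beta^{O(1)}\sigma$, in time $\beta^{O(1)}\Ot(\sigma)$.

We multiply the integer matrices, and separately the denominators, along a
balanced binary tree. A product of $h$ consecutive matrices has entries of bit
size $h\beta^{O(1)}\sigma$. With fast integer multiplication, each of the
$O(\log N)$ levels of the tree costs $\beta^{O(1)}\Ot(N\sigma)$. Finally we
apply the product to $u(1,\dots,1)$ and perform one exact division.
\qed\end{proof}

The theorem also applies to integrals over a simplex, through the following
classical formula.

\begin{lemma}\label{lem:simplex}
Let $\Delta\subset\RR^\nu$ be a simplex with vertices $p_1,\dots,p_{\nu+1}$, and
let $f_1,\dots,f_r$ be affine forms on $\RR^\nu$. Put
$f_j^\Delta(x)=\sum_{i=1}^{\nu+1}f_j(p_i)\,x_i$ and $N=\sum_jN_j$. Then
\[\int_\Delta\prod_jf_j^{N_j}
=\frac{\nu!\vol(\Delta)}{(N+\nu)!}\,\Bigl\langle\prod_j(f_j^\Delta)^{N_j}\Bigr\rangle.\]
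\end{lemma}

\begin{proof}
In barycentric coordinates $x$ on $\Delta$, the integrand is the homogeneous
polynomial $\prod_j(f_j^\Delta)^{N_j}$ of degree $N$. By Dirichlet's formula, a
monomial $x^\gamma$ of degree $N$ has integral
$\nu!\vol(\Delta)\mom{x^\gamma}/(N+\nu)!$ over $\Delta$.
\qed\end{proof}

\section{Counting linear extensions}\label{sec:le}

We now express $e(P)$ through the integrals of the previous section. The input
poset is given by the $n\times n$ matrix of its order relation.

Recall that the modular decomposition builds $P$ from single elements by at most
$n-1$ substitutions. Each of them is into a two-element poset or into a prime
poset, that is, one which cannot be obtained by a nontrivial substitution. This
decomposition can be computed in time $\Ot(n^2)$~\cite{MdM}. The prime posets
which occur are induced subposets of $P$, and modular width does not increase
when elements are deleted. Hence they have at most $k$ elements if $P$ has
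modular width $k$.

The reduction to chains is well known, see~\cite{HM}.

\begin{lemma}\label{lem:product}
If $P_j$ has $n_j$ elements, then
\[e(Q[P_1,\dots,P_q])=e(Q[C_{n_1},\dots,C_{n_q}])\,\prod_{j=1}^qe(P_j).\]
\end{lemma}

\begin{proof}
A linear extension of $Q[P_1,\dots,P_q]$ induces one on each $P_j$. Those which
induce $q$ given total orders are the linear extensions of the poset obtained by
substituting these total orders into $Q$.
\qed\end{proof}

The \emph{order polytope} of a poset $R$ with $\nu$ elements is
\[\cO(R)=\{y\in[0,1]^R : y_u\le y_v\text{ whenever }u<v\text{ in }R\}.\]
It has a triangulation into $e(R)$ simplices with $0/1$ vertices, each of volume
$1/\nu!$~\cite{Stanley}.

\begin{definition}
A \emph{signed decomposition} of a set $X\subseteq\RR^\nu$ is an identity
$\mathbf 1_X=\sum_\Delta\epsilon_\Delta\mathbf 1_\Delta$, valid almost
everywhere, with $\epsilon_\Delta=\pm1$. The $\Delta$ are full-dimensional
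simplices, possibly repeated. We require the coordinates of their vertices to
lie in $[0,\nu+2]$ and to be integer multiples of $1/\nu!$. The \emph{size} of
the decomposition is its number of terms.
\end{definition}

\begin{proposition}\label{prop:chains}
Let $P=Q[C_{n_1},\dots,C_{n_q}]$ have $n$ elements. Let $R$ be the subposet
formed by the first and last elements of the $q$ chains. Given a signed
decomposition of $\cO(R)$ of size $S$, one can compute $e(P)$ in time
$2^{O(q)}\Ot(Sn)$.
\end{proposition}

\begin{proof}
Let $\nu=|R|\le2q$. For each $j$ with $n_j\ge3$, put $N_j=n_j-2$, and let $f_j$
be the coordinate of the last element of the $j$-th chain minus that of its
first element. All products below range over these $j$. Note that
$\sum_jN_j+\nu=n$.

The inequalities defining $\cO(P)$ follow from those inside $R$ and those inside
the chains. Fix the coordinates in $R$. The interior elements of the $j$-th
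chain then range over a simplex of volume $f_j^{N_j}/N_j!$, independently for
different $j$. Therefore
\[e(P)=n!\vol(\cO(P))=\frac{n!}{\prod_jN_j!}\int_{\cO(R)}\prod_jf_j^{N_j}.\]
By Lemma~\ref{lem:simplex}, this becomes
\[e(P)=\frac1{\prod_jN_j!}\sum_\Delta\epsilon_\Delta\,\nu!\vol(\Delta)\,
\Bigl\langle\prod_j(f_j^\Delta)^{N_j}\Bigr\rangle.\]
If the product is empty, the bracket equals $1$. Otherwise we apply
Theorem~\ref{thm:int} with $m=\nu+1$, $r\le q$ and $\tau=q^{O(1)}$. Since
$\binom{m+r}{r}\le2^{3q+1}$, each term costs $2^{O(q)}\Ot(n)$. After
multiplication by $(\nu!)^n$ the terms are integers of bit size
$q^{O(1)}\Ot(n)$, so they can be added within the stated time.
\qed\end{proof}

The standard triangulation of $\cO(R)$ has at most $(2k)!$ simplices. With
Lemma~\ref{lem:product} and Proposition~\ref{prop:chains}, it gives an algorithm
for $e(P)$ running in time $k^{O(k)}\Ot(n^2)$. The next section improves the
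first factor.

\section{Signed decompositions of order polytopes}\label{sec:dec}

Let $V$ be a set with $\nu$ elements. A \emph{digraph} is a set $H$ of ordered
pairs of distinct elements of $V$, called arcs. We write $\chi_H$ for the
indicator function of
\[\{y\in\RR^V: y_u<y_v\text{ for all }(u,v)\in H\}.\]
Thus $\chi_{H\cup H'}=\chi_H\chi_{H'}$. A point $y$ is \emph{generic} if its
coordinates are pairwise distinct.

We measure the complexity of $H$ by the number $\varphi(H)$ of subsets of $H$
which are forests when directions are ignored. Two opposite arcs count as a
cycle. We have
\begin{equation}\label{eq:forests}
\varphi(H\cup H')\le\varphi(H)\varphi(H'),\qquad\varphi(H)\le2^{|H|},\qquad
\varphi(H)\le\prod_{v\in V}(1+\deg v).
\end{equation}
For the last inequality, root each tree of a forest and record, for each vertex,
the arc joining it to its parent if there is one.

\subsection{Making the inequalities sparse}\label{sec:sparse}

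The next lemma reduces the average degree from $D$ to about $\log^2D$. Its cost
depends on $D$ alone, per vertex, and this will allow us to iterate it.

\begin{lemma}\label{lem:stage}
Let $D$ be an integer with $2^{20}\le D\le\nu$, and let
$d=\lceil\log^2D\rceil$. Given a digraph $H$ with at most $\nu D$ arcs, one can
construct a list of $2^{O(\nu/\log D)}$ pairs of digraphs $(H',\Gamma)$ such
that
\[\chi_H=\sum_{(H',\Gamma)}\chi_{H'\cup\Gamma}\]
at all generic points. Each pair satisfies $|H'|\le2\nu(d+1)$ and
$\varphi(\Gamma)\le2^{O(\nu/\log D)}$. The construction takes time
$2^{O(\nu/\log D)}\nu^{O(1)}$.
\end{lemma}

\begin{proof}
We first make the degrees bounded. Split the arcs leaving each vertex into as
few groups of size at most $D$ as possible, and create one copy of the vertex,
called a \emph{tail}, for each group. Do the same with the entering arcs, and
call these copies \emph{heads}. There are at most $\nu+|H|/D\le2\nu$ tails, and
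at most $2\nu$ heads. The arcs of $H$ become the edges of a bipartite graph $G$
between tails and heads, of maximum degree at most $D$.

Each copy inherits the coordinate of its vertex. A generic point $y$ defines a
total order $\prec$ on the tails: we compare their coordinates, and order the
copies of one vertex in a way fixed in advance. A condition $t\prec t'$ is thus
expressed by an arc if $t$ and $t'$ are copies of different vertices. Otherwise
it is always true or always false.

\smallskip\noindent\emph{The record of a point.}
Scanning the tails in decreasing order, we see that there is a unique set
$F=F(y)$ of tails with the following property:
\begin{quote}
$(*)$\quad a tail $t$ belongs to $F$ if and only if at least $d$ neighbours of
$t$ have no neighbour $t'\in F$ with $t'\succ t$.
\end{quote}
Each element of $F$ is the largest neighbour in $F$ of at least $d$ heads, so
$|F|\le2\nu/d$.

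Call two distinct tails \emph{close} if they are at distance at most $4$ in $G$.
A tail is close to at most $2D^4$ others. A \emph{record} is a pair $(F,o)$,
where $F$ is a set of at most $2\nu/d$ tails and $o$ is an acyclic orientation
of the closeness graph on $F$. We say that $y$ \emph{respects} $o$ if $o$ agrees
with $\prec$. The point $y$ \emph{has record} $(F,o)$ if $F=F(y)$ and $y$
respects $o$. Every generic point has exactly one record.

\smallskip\noindent\emph{The points with a given record.}
Fix a record $(F,o)$. The neighbours in $F$ of a head $h$ are pairwise close, so
$o$ orders them totally. Let $p(h)$ be the largest of them, with $p(h)=-\infty$
if there is none. Now let $t$ be a tail, of degree $g$. The tails $p(h)$, for
$h$ adjacent to $t$, are pairwise equal or close. Using $o$ alone, we can
therefore list the neighbours of $t$ as $h_1^t,\dots,h_g^t$ in nondecreasing
order of $p$.

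Suppose that $y$ respects $o$. For $t\in F$, property $(*)$ says that $p(h)=t$
for at least $d$ neighbours $h$ of $t$. This depends only on the record. For
$t\notin F$, it says that fewer than $d$ neighbours satisfy $p(h)\prec t$. This
is automatic if $g<d$, and for $g\ge d$ it is equivalent to
\begin{equation}\label{eq:threshold}
t\prec p(h_d^t).
\end{equation}
We discard the record in three cases: if the condition fails for some $t\in F$,
if some condition~\eqref{eq:threshold} has $-\infty$ on its right, or if $o$
or~\eqref{eq:threshold} contains an always false comparison. No point has such a
record. For any other record, $y$ has record $(F,o)$ if and only if it respects
$o$ and satisfies the conditions~\eqref{eq:threshold}.

Let $\Gamma$ consist of the arcs expressing $o$. Let $H'$ consist of
\begin{enumerate}
\item the arcs expressing the conditions~\eqref{eq:threshold};
\item for each tail $t\notin F$, the arcs of $H$ from $t$ to those $h_i^t$ with
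$i<d$;
\item for each head $h$ with $p(h)\ne-\infty$, the arc of $H$ from $p(h)$ to
$h$.
\end{enumerate}
There are at most $d$ such arcs for each tail and one for each head, so
$|H'|\le2\nu(d+1)$.

We claim that $\chi_{H'\cup\Gamma}(y)=1$ if and only if $y$ has record $(F,o)$
and $\chi_H(y)=1$. The ``if'' part is clear. Conversely, suppose that
$\chi_{H'\cup\Gamma}(y)=1$. Then $y$ has record $(F,o)$. Consider an arc of $H$,
from a tail $t$ to a head $h$, which is not of the second kind. If $t\in F$,
then $t\preceq p(h)$ by the definition of $p$. If $t\notin F$, then $h=h_i^t$
with $i\ge d$, and $t\prec p(h_d^t)\preceq p(h)$. In both cases
$y_t\le y_{p(h)}<y_h$, which proves the claim. Summing over the records gives
the identity of the lemma.

\smallskip\noindent\emph{Counting.}
There are at most $\sum_{i\le2\nu/d}\binom{2\nu}{i}\le(3d)^{2\nu/d}$ choices for
$F$. An acyclic orientation is recovered from its vector of outdegrees by
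removing sinks one at a time. So there are at most $(1+2D^4)^{|F|}$ choices for
$o$, and we can list them by trying all these vectors. Finally, a vertex with
$c$ copies in $F$ has degree at most $2D^4c$ in $\Gamma$, and
$1+2D^4c\le(1+2D^4)^c$. By~\eqref{eq:forests} we get
$\varphi(\Gamma)\le(1+2D^4)^{|F|}$. Since $|F|\le2\nu/\log^2D$, all these
quantities are $2^{O(\nu/\log D)}$.
\qed\end{proof}

\begin{proposition}\label{prop:sparse}
Given a digraph $H$, one can construct in time $2^{O(\nu)}$ a list of
$2^{O(\nu)}$ digraphs $H_i$ with $\varphi(H_i)\le2^{O(\nu)}$, such that
$\chi_H=\sum_i\chi_{H_i}$ at all generic points.
\end{proposition}

\begin{proof}
Let $D_1=\nu$ and $D_{j+1}=2(\lceil\log^2D_j\rceil+1)$, and let $l\ge0$ be the
least integer with $D_{l+1}<2^{20}$. We apply Lemma~\ref{lem:stage} to $H$ with
$D=D_1$, then to each resulting $H'$ with $D=D_2$, and so on for $l$ rounds.
This writes $\chi_H$ as a sum of terms
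$\chi_{H''\cup\Gamma_1\cup\dots\cup\Gamma_l}$ with $|H''|<2^{20}\nu$.

For $j\le l$ we have $D_j\ge2^{20}$, hence $D_{j+1}\le\sqrt{D_j}$. The numbers
$1/\log D_j$ thus at least double at each round, and their sum over $j\le l$ is
at most $2/20$. Consequently the number of terms and each product
$\prod_j\varphi(\Gamma_j)$ are $2^{O(\nu)}$, and so is the running time. We
conclude with the first two inequalities in~\eqref{eq:forests}.
\qed\end{proof}

\subsection{From sparse inequalities to simplices}

We use the following theorem of Lawrence~\cite{Law} and Varchenko~\cite{Var87}.
Let $W\subset\RR^\nu$ be a full-dimensional simple polytope, and let $\xi$ be a
linear form which is not constant on any edge of $W$. At a vertex $z$, take the
$\nu$ edge directions leaving $z$, and reverse those along which $\xi$
decreases. Let $\iota(z)$ be the number of reversed directions, and let $K_z$ be
the cone with apex $z$ spanned by the resulting vectors. Then
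\begin{equation}\label{eq:LV}
\mathbf 1_W=\sum_z(-1)^{\iota(z)}\,\mathbf 1_{K_z}
\end{equation}
outside the hyperplanes spanned by the facets of $W$. Our polytopes need not be
simple, so we perturb them in the usual way.

\begin{lemma}\label{lem:LV}
For every digraph $H$, the set $\{y\in[0,1]^V:\chi_H(y)=1\}$ has a signed
decomposition of size at most $4^\nu\varphi(H)$. It can be computed in time
$2^{O(\nu)}\varphi(H)$.
\end{lemma}

\begin{proof}
Let $g_1,g_2,\dots$ be the forms $y_v-y_u$ for $(u,v)\in H$, together with the
forms $y_v$ and $1-y_v$ for $v\in V$. We view them as the edges of a multigraph
on $V\cup\{*\}$, where $y_v$ and $1-y_v$ both join $v$ to $*$. The sets $B$ of
$\nu$ forms with independent linear parts are the spanning trees of this
multigraph. There are at most $4^\nu\varphi(H)$ of them, and we list them by
backtracking over forests.

Let $B$ be a spanning tree. The common zero $z_B$ of its forms lies in
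$\{0,1\}^V$. For $b\in B$, let $U_b\subseteq V$ be the nonempty set of vertices
separated from $*$ by the removal of $b$. The linear parts of the other forms of
$B$ vanish on the vector $\mathbf 1_{U_b}$, and that of $g_b$ takes a value
$\eta_b=\pm1$ there. So the vectors $\eta_b\mathbf 1_{U_b}$ form the dual basis.

Let $W_\varepsilon$ be the polytope defined by $g_i+\varepsilon^i\ge0$ for all
$i$. For small $\varepsilon>0$, perturbed forms with dependent linear parts have
no common zero, since a dependency would make a nonzero polynomial in
$\varepsilon$ vanish. Hence $W_\varepsilon$ is either empty, or
full-dimensional and simple. Its vertices correspond to a set $\mathcal T$ of
spanning trees which does not depend on the small $\varepsilon$. To test whether
$B\in\mathcal T$, we evaluate the other perturbed forms at the common zero of
those in $B$. Each value is a nonzero polynomial in $\varepsilon$, and we check
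that its lowest coefficient is positive. This takes time $\nu^{O(1)}$.

Take $\xi(y)=\sum_vy_v$. The edge directions at the vertex given by $B$ are the
$\eta_b\mathbf 1_{U_b}$, on which $\xi$ takes the values $\eta_b|U_b|\ne0$. So
\eqref{eq:LV} applies. The cone at this vertex is spanned by the
$\mathbf 1_{U_b}$, and its sign is $\prod_b\eta_b$. Now fix a point $y$ where no
$g_i$ vanishes. Membership of $y$ in $W_\varepsilon$ and in the cones depends
only on the signs of the $g_i(y)+\varepsilon^i$, so we may let $\varepsilon$
tend to $0$. We obtain, almost everywhere,
\[\chi_H\,\mathbf 1_{[0,1]^V}=\sum_{B\in\mathcal T}\Bigl(\prod_{b\in B}\eta_b\Bigr)
\mathbf 1_{K_B},\qquad
K_B=z_B+\sum_{b\in B}\RR_{\ge0}\mathbf 1_{U_b}.\]
Finally, we multiply both sides by the indicator function of the half-space
$\xi\le\nu+1$. The left side does not change. The cone $K_B$ becomes the simplex
with vertices
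\[z_B\quad\text{and}\quad
z_B+\frac{\nu+1-\xi(z_B)}{|U_b|}\,\mathbf 1_{U_b}\quad(b\in B),\]
whose coordinates are of the required form.
\qed\end{proof}

\begin{theorem}\label{thm:dec}
The order polytope of a poset with $\nu$ elements has a signed decomposition of
size $2^{O(\nu)}$, which can be computed in time $2^{O(\nu)}$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:sparse} to the digraph of the strict order relation,
and then Lemma~\ref{lem:LV} to each $H_i$.
\qed\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
The number of linear extensions of a poset with $n$ elements and modular width
$k$ can be computed deterministically in time $2^{O(k)}\,\Ot(n^2)$.
\end{theorem}

\begin{proof}
We compute the modular decomposition of the poset $P$. By
Lemma~\ref{lem:product}, $e(P)$ is a product of at most $n-1$ numbers
$e(Q[C_{n_1},\dots,C_{n_q}])$, with $q\le k$ and $n_1+\dots+n_q\le n$. For each
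of them, the poset $R$ of Proposition~\ref{prop:chains} has at most $2k$
elements. By Theorem~\ref{thm:dec} and Proposition~\ref{prop:chains}, each
factor is computed in time $2^{O(k)}\Ot(n)$. All partial products are at most
$n!$, so multiplying the factors costs $\Ot(n^2)$.
\qed\end{proof}

\begin{remark}
We have $e(P)=\sum_xe(P\setminus\{x\})$, where $x$ ranges over the minimal
elements, and deleting elements does not increase the modular width. With at
most $n^2$ calls to the algorithm, we can therefore find the linear extension of
any given lexicographic rank. In particular, an exactly uniform linear extension
can be sampled in expected time $2^{O(k)}n^{O(1)}$.
\end{remark}

\section{Closed queueing networks}\label{sec:queue}

We end with a direct application of Theorem~\ref{thm:int}. Consider a closed
product-form network with $m$ single-server stations and $r$ classes of jobs.
Class $j$ has $N_j\ge1$ jobs, think time $Z_j$, and service demand $\theta_{ij}$
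at station $i$. The normalizing constant of the stationary distribution is
\[G=\sum_{(n_{ij})}\ \prod_{j=1}^r\frac{Z_j^{n_{0j}}}{n_{0j}!}\
\prod_{i=1}^m\Bigl(\bigl(\textstyle\sum_jn_{ij}\bigr)!\,
\displaystyle\prod_{j=1}^r\frac{\theta_{ij}^{n_{ij}}}{n_{ij}!}\Bigr),\]
where the sum is over nonnegative integers with $\sum_{i=0}^mn_{ij}=N_j$ for all
$j$.

\begin{corollary}
If the $Z_j$ and $\theta_{ij}$ are fractions of $\tau$-bit integers, then $G$
can be computed exactly in time $\binom{m+r}{r}^{O(1)}\Ot(N\tau)$, where
$N=\sum_jN_j$.
\end{corollary}

\begin{proof}
The multinomial theorem and the formula for $\mom{x^\gamma}$ give the
representation of McKenna and Mitra~\cite{MM},
\[G=\frac1{\prod_jN_j!}\,
\Bigl\langle\prod_j\bigl(Z_j+\textstyle\sum_i\theta_{ij}x_i\bigr)^{N_j}\Bigr\rangle.\]
The bracket is computed by Theorem~\ref{thm:int}.
\qed\end{proof}

No condition is placed on the demands. They may vanish, coincide or be
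proportional.

\section{Conclusion}

Counting linear extensions is fixed-parameter tractable in the modular width,
with a single-exponential dependence on the parameter. Several questions remain.
The constant in the exponent of Theorem~\ref{thm:dec} is very large, and for
small $k$ the standard triangulation is the better choice. It would be
interesting to know the least $c$ such that $c^{\nu+o(\nu)}$ simplices always
suffice. In view of Tandon's algorithm~\cite{Tandon}, one may also ask for a
running time of $2^{o(k)}n^{O(1)}$. Finally, Lemma~\ref{lem:inv} uses only that
the forms are real and the exponents positive. We do not know whether an equally
simple nonsingular recurrence exists for products of powers of quadratic
polynomials.

\end{document}
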